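\documentclass[11pt,reqno]{amsart}
\usepackage[top=1.2in, bottom=1.2in, left=1.5in, right=1.5in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, enumerate, hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Pr}[1]{\mathbb{P}\left\{ #1 \right\}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tran}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of delocalization]{A short proof of delocalization for random matrices with independent entries}
\author{Claude}
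\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rudelson and Vershynin on complete delocalization
of the eigenvectors of an $n \times n$ matrix with independent, centered, sub-gaussian entries
whose variances are bounded below.
The proof consists of two applications of the Schur complement formula, the Hanson--Wright and
Hoeffding inequalities, and a union bound.
It also improves their bound $n^{-1/2} \log^{9/2} n$ on the coordinates of unit eigenvectors
to the optimal order $n^{-1/2} \log^{1/2} n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that non-Hermitian random matrices with independent entries
are completely delocalized. A unit vector in $\C^n$ has a coordinate of modulus at least $n^{-1/2}$,
and complete delocalization means that no unit eigenvector exceeds this minimum by more than a
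power of $\log n$. The benchmark is the complex Gaussian matrix. Its eigenvectors are,
up to phases, uniform on the sphere, so their largest coordinates are of order $\sqrt{\log(n)/n}$.

For Wigner matrices, Erd\H{o}s, Schlein and Yau \cite{ESY} derived delocalization from a local
semicircle law. The first result for general non-Hermitian matrices is due to Rudelson and Vershynin
\cite{RV}, who obtained the bound $n^{-1/2}\log^{9/2} n$ for sub-gaussian entries with arbitrary
comparable variances. Their proof constructs a test projection, and analyzes it by means of distances
between anisotropic random vectors and subspaces and of lower bounds on singular values of
rectangular matrices.

Alt, Erd\H{o}s and Kr\"uger \cite{AEK1, AEK2} later deduced the bound $n^{-1/2+\varepsilon}$
from local laws, which rest on a stability analysis of a Dyson equation.
For identically distributed entries, Nguyen and Vu \cite{NV} reached the Gaussian order for eigenvalues
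very close to zero, and Cipolloni and Landon \cite{CL} reached it for all eigenvalues.
The latter proof establishes a local law on logarithmic scales by a characteristic flow and
a Green function comparison. It requires only finite moments and works in any fixed basis;
we do not pursue these two features.

\medskip

The proof given here needs no local law, no flow, and no invertibility estimate for random matrices.
It applies in the full generality of \cite{RV}. As in that paper, tails are measured by
$$
\|\xi\|_{\psi_\alpha} = \sup_{p \ge 1} p^{-1/\alpha} (\E |\xi|^p)^{1/p}, \qquad \alpha > 0.
$$
We assume throughout that $n \ge 2$ and $K \ge 1$.

\begin{theorem}[Delocalization, sub-gaussian entries] \label{thm: main}
  Suppose that the entries of a real $n \times n$ matrix $G$ are independent, with
  $\E G_{ij} = 0$, $\E G_{ij}^2 \ge 1$ and $\|G_{ij}\|_{\psi_2} \le K$.
  For each $t \ge 1$, the following holds with probability at least $1 - n^{-t}$.
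  Every eigenvector $v \in \C^n$ of $G$ obeys
  $$
  \|v\|_\infty \le C K^4 \sqrt{\frac{t \log n}{n}} \, \|v\|_2,
  $$
  where $C$ is an absolute constant.
\end{theorem}

\begin{remark}[Comparison with the original theorem]
  Theorem~1.1 of \cite{RV} has the same hypotheses. For $t \ge 2$, it gives the bound
  $C(K)\, t^{3/2} n^{-1/2} \log^{9/2} n$ with probability $1 - n^{1-t}$, so it is contained in
  Theorem~\ref{thm: main}. The exponent $1/2$ of the logarithm was anticipated in
  \cite[Remark~1.3]{RV}. To our knowledge, it had not been proved for general variances.
\end{remark}

\begin{remark}[Complex entries]
  Theorem~\ref{thm: main}, and Theorem~\ref{thm: approximate} below, will be proved also for complex
  entries with independent real and imaginary parts; see Assumption~\ref{ass}.
\end{remark}

Since the dependence on $K$ is polynomial, truncation extends the result to heavier tails,
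as in \cite[Corollary~1.5]{RV}.

\begin{corollary}[Delocalization, tails of exponential type] \label{cor: alpha}
  In Theorem~\ref{thm: main}, replace the condition $\|G_{ij}\|_{\psi_2} \le K$ by
  $\|G_{ij}\|_{\psi_\alpha} \le M$ for some $\alpha > 0$. Then the conclusion holds with the bound
  $$
  \|v\|_\infty \le C(\alpha, M) \, \frac{(t \log n)^{1/2 + 4/\alpha}}{\sqrt{n}} \, \|v\|_2.
  $$
\end{corollary}

Both statements come from one inequality, which is valid for all vectors at once.
Theorem~\ref{thm: main} is its special case $Gv = zv$.

\begin{theorem}[Delocalization of approximate eigenvectors] \label{thm: approximate}
  Let $G$ and $t$ be as in Theorem~\ref{thm: main}. With probability at least $1 - n^{-t}$,
  all $z \in \C$ and all $v \in \C^n$ satisfy
  \begin{equation} \label{eq: main}
  \|v\|_\infty \le C K^4 \sqrt{\frac{t \log n}{n}} \, \|v\|_2 + \frac{\|Gv - zv\|_2}{\sqrt{t \log n}},
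  \end{equation}
  where $C$ is an absolute constant.
\end{theorem}

\begin{remark}[The original bound for approximate eigenvectors]
  Let $t \ge 2$ and $s \ge 0$, and apply Theorem~\ref{thm: approximate} with $t(s+1)$ in place of $t$.
  Since $s \le t(s+1)\log n$, every unit vector with $\|Gv - zv\|_2 \le s/\sqrt{n}$ then satisfies
  $\|v\|_\infty \le (CK^4+1) \sqrt{t(s+1)\log(n)/n}$. This contains \cite[Theorem~1.6]{RV}.
\end{remark}

\subsection{Outline of the argument}

Fix $z \in \C$ and a scale $\eta > 0$, and put
$$
A = G - zI, \qquad P = (I + \eta^{-2} A^* A)^{-1}, \qquad N = \tr P.
$$
We call $P$ a \emph{soft projection}. It behaves like the projection onto the directions in which $A$ is
smaller than $\eta$, and $N$ plays the role of its rank.
If $v$ is a unit vector with $\|Av\|_2 \le \eta$, then $|v_i|^2 \le 2P_{ii}$.

To estimate $P_{ii}$, we expose the $i$-th column of $A$, and then the rest of the $i$-th row.
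Provided $N \gtrsim \log n$, concentration of two quadratic forms gives
\begin{equation} \label{eq: outline}
\frac{1}{P_{ii}} \asymp 1 + \frac{N}{\eta^2} + \frac{|z|^2}{\eta^2 + N},
\end{equation}
where $\asymp$ hides factors depending on $K$.
The right side is random, but it does not involve $i$. So the diagonal entries of $P$ are
comparable to each other, and hence to their average $N/n$.

We never need to determine $N$. Starting from $\eta \asymp \log(n)/\sqrt{n}$, we double $\eta$ until $N$
reaches a suitable multiple of $\log n$. A doubling multiplies $N$ by at most $4$, so we stop with
$P_{ii} \asymp N/n \asymp \log(n)/n$. If no doubling is needed, then \eqref{eq: outline} gives
$P_{ii} \lesssim \eta^2/N \lesssim \log(n)/n$ directly.

\medskip

Several ingredients come from earlier work.
The idea of comparing the coordinates of a projection without computing them, at a scale selected from the
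matrix itself, is from \cite{RV}, as are the net over $z$ and the truncation.
Up to normalization, $P$ is a block of the resolvent of Girko's Hermitization \cite{Girko}.
Studying resolvents through Schur complements and concentration is the standard route to local laws
\cite{ESY, BYY}. Relation \eqref{eq: outline} is a crude form of the Dyson equation of \cite{AEK1},
and the comparability of the coordinates of its deterministic solution is part of the analysis in
\cite{AEK1, AEK2}. In \cite{CL}, the scale is chosen to make the deterministic approximation of $N$
logarithmic. The simplification here comes from observing that \eqref{eq: outline}, with the random $N$
and with constant factors lost, already suffices.

Section~\ref{s: preliminaries} collects the standard tools. Section~\ref{s: reduction} carries out the
doubling argument, and Section~\ref{s: balancing} proves \eqref{eq: outline}.
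The main results follow in Section~\ref{s: proof}.

\section{Notation and preliminaries} \label{s: preliminaries}

The real and complex cases are covered together by the following condition on the entries of $G$.

\begin{assumption} \label{ass}
  The random variable $\xi$ has independent real and imaginary parts (the latter may be zero), and
  $\E \xi = 0$, $\E |\xi|^2 \ge 1$, $\|\xi\|_{\psi_2} \le K$.
\end{assumption}

Note that $\E|\xi|^2 \le 2K^2$, and that $\bar{\xi}$ satisfies the assumption whenever $\xi$ does.
The letter $c$ stands for positive absolute constants, not necessarily the same at each occurrence.
We write $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms,
$\preceq$ for the positive semidefinite order, and $e_i$ for the coordinate vectors.

Given $\eta > 0$, the \emph{soft projection} of a $p \times q$ matrix $B$ is
$$
P(B) = P_\eta(B) = (I_q + \eta^{-2} B^* B)^{-1}.
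$$
Clearly $0 \preceq P(B) \preceq I_q$. If $s_1^2, \ldots, s_q^2$ are the eigenvalues of $B^*B$, then
\begin{equation} \label{eq: trace}
\tr P_\eta(B) = \sum_{j=1}^q \frac{\eta^2}{\eta^2 + s_j^2}.
\end{equation}

\begin{lemma}[Soft projections] \label{lem: algebra}
  Let $B$ be a $p \times q$ matrix.
  \begin{enumerate}[(i)]
    \item $\tr P(B) - \tr P(B^*) = q - p$.
    \item If $D$ is $B$ with one row deleted, then $0 \le \tr P(D) - \tr P(B) \le 1$.
    \item If $D$ is $B$ with its $i$-th column $b$ deleted, then
      $$
      \frac{1}{P(B)_{ii}} = 1 + \eta^{-2} \, b^* P(D^*) \, b.
      $$
  \end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{eq: trace}, as $B^*B$ and $BB^*$ have the same nonzero eigenvalues.

(ii) The matrix $B^*B - D^*D$ is positive semidefinite of rank at most one, and hence so is $P(D) - P(B)$.
Moreover, $P(D) - P(B) \preceq I$.

(iii) By scaling, we may take $\eta = 1$. The Schur complement formula for $I + B^*B$ gives
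$$
\frac{1}{P(B)_{ii}} = 1 + b^* b - b^* D (I + D^*D)^{-1} D^* b,
$$
and $I - D(I + D^*D)^{-1} D^* = (I + DD^*)^{-1} = P(D^*)$.
\end{proof}

We quote two classical inequalities; see \cite[Theorem~1.1]{RV-HW} and \cite[Theorem~2.6.3]{V}.

\begin{theorem}[Hanson--Wright and Hoeffding inequalities] \label{thm: classical}
  Let $Y \in \R^m$ have independent centered coordinates with $\|Y_j\|_{\psi_2} \le K$.
  For every real $m \times m$ matrix $H$, every $u \in \R^m$ and every $r > 0$,
  \begin{align*}
  \Pr{ |Y^\tran H Y - \E Y^\tran H Y| > r }
    &\le 2 \exp \Big[ -c \min \Big( \frac{r^2}{K^4 \|H\|_\HS^2}, \frac{r}{K^2 \|H\|} \Big) \Big], \\
  \Pr{ |u^\tran Y| > r } &\le 2 \exp \Big( - \frac{c r^2}{K^2 \|u\|_2^2} \Big).
  \end{align*}
\end{theorem}

They will be used in the following form, a two-sided variant of the small ball estimates in \cite{RV-HW}.

\begin{lemma}[Shifted quadratic forms] \label{lem: concentration}
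  Let $X \in \C^m$ have independent coordinates satisfying Assumption~\ref{ass}.
  Fix $y \in \C^m$ and a matrix $0 \preceq F \preceq I_m$.
  With probability at least $1 - 4\exp(-c \tr F / K^4)$,
  \begin{equation} \label{eq: concentration}
  \tfrac{1}{2} (\tr F + y^* F y) \le (X-y)^* F (X-y) \le 3K^2 (\tr F + y^* F y).
  \end{equation}
\end{lemma}

\begin{proof}
We may assume $F \ne 0$. Let $S = \tr F + y^* F y$, and set
$$
Y = \begin{bmatrix} \re X \\ \im X \end{bmatrix}, \qquad
H = \begin{bmatrix} \re F & -\im F \\ \im F & \re F \end{bmatrix}, \qquad
u = \begin{bmatrix} \re (Fy) \\ \im (Fy) \end{bmatrix}.
$$
Then
$$
(X-y)^* F (X-y) = Y^\tran H Y - 2 u^\tran Y + y^* F y.
$$
The expectation of this quantity is $\sum_j F_{jj} \E|X_j|^2 + y^* F y$, which lies in $[S, 2K^2 S]$.
Since $F^2 \preceq F$, we have $\|H\| \le 1$, $\|H\|_\HS^2 \le 2S$ and $\|u\|_2^2 \le S$.
By Theorem~\ref{thm: classical}, each of $Y^\tran H Y$ and $2u^\tran Y$ is within $S/4$ of its mean,
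except with total probability at most $4\exp(-cS/K^4)$. This gives \eqref{eq: concentration}.
\end{proof}

\section{Reducing delocalization to a balanced soft projection} \label{s: reduction}

This section is deterministic. Let $L, W > 0$. We say that an $n \times n$ matrix $A$ is
\emph{$(L,W)$-balanced at scale $\eta$} if $P = P_\eta(A)$ and $N = \tr P$ satisfy the implication
\begin{equation} \label{eq: balanced}
N \ge L \quad \Longrightarrow \quad \max_{i \le n} P_{ii} \le W \min \Big( \frac{N}{n}, \frac{\eta^2}{N} \Big).
\end{equation}

\begin{proposition}[Delocalization from balancing] \label{prop: reduction}
  Let $0 < L \le n/2$ and $\eta_k = 2^k L/\sqrt{n}$. Suppose that $A$ is $(L,W)$-balanced at the scales
  $\eta_0, \ldots, \eta_m$, where $\eta_m \ge \|A\|$. Then every $v \in \C^n$ satisfies
  $$
  \|v\|_\infty \le 2 \sqrt{\frac{WL}{n}} \, \Big( \|v\|_2 + \frac{\|Av\|_2}{\eta_0} \Big).
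  $$
\end{proposition}

\begin{proof}
Write $N_k = \tr P_{\eta_k}(A)$. By \eqref{eq: trace}, we have $N_{k+1} \le 4N_k$ and $N_m \ge n/2 \ge L$.
Take the least $k \ge 0$ with $N_k \ge L$, and let $P = P_{\eta_k}(A)$.
If $k = 0$, then $\eta_k^2/N_k \le L/n$. If $k \ge 1$, then $N_k/n \le 4N_{k-1}/n < 4L/n$.
In either case, \eqref{eq: balanced} gives $P_{ii} \le 4WL/n$ for all $i$.
By the Cauchy--Schwarz inequality,
$$
|v_i|^2 = \big| (P^{1/2} e_i)^* P^{-1/2} v \big|^2
\le P_{ii} \cdot v^* P^{-1} v
= P_{ii} \big( \|v\|_2^2 + \eta_k^{-2} \|Av\|_2^2 \big).
$$
Since $\eta_k \ge \eta_0$, the claim follows.
\end{proof}

\section{Balancing the soft projection} \label{s: balancing}

We now show that a shifted random matrix is likely to be balanced, whatever the shift and the scale.

\begin{theorem}[Balancing is likely] \label{thm: balancing}
  Let $G$ be an $n \times n$ matrix with independent entries satisfying Assumption~\ref{ass}.
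  Fix $z \in \C$, $\eta > 0$ and $L \ge 2$. With probability at least $1 - 8n\exp(-cL/K^4)$,
  the matrix $A = G - zI$ is $(L, 144K^4)$-balanced at scale $\eta$.
\end{theorem}

\begin{proof}
Let $P = P(A)$ and $N = \tr P$. For an index $i$, let $B$ be $A$ without its $i$-th column,
and let $D$ be $B$ without its $i$-th row. Put
$$
Q = P(B^*), \qquad R = P(D).
$$
The $i$-th column of $A$ is $g - ze_i$, where $g = (G_{ji})_{j \le n}$.
The $i$-th column of $B^*$ is $h = (\overline{G_{ij}})_{j \ne i}$, and deleting it leaves $D^*$.
Observe that $h$ contains no diagonal entry of $A$, and so carries no shift.
Lemma~\ref{lem: algebra}(iii), applied to $A$ and to $B^*$, yields
\begin{equation} \label{eq: schur}
\frac{1}{P_{ii}} = 1 + \frac{(g - ze_i)^* Q (g - ze_i)}{\eta^2},
\qquad
\frac{1}{Q_{ii}} = 1 + \frac{h^* R h}{\eta^2}.
\end{equation}

Next we compare traces, using parts (i) and (ii) of the same lemma.
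Since $\tr P(A^*) = N$ and $B^*$ is $A^*$ with a row deleted, $\tr Q \in [N, N+1]$.
Hence $\tr P(B) = \tr Q - 1 \in [N-1, N]$, and so $\tr R \in [N-1, N+1]$. In particular,
\begin{equation} \label{eq: traces}
N/2 \le \tr Q, \ \tr R \le 2N \qquad \text{whenever } N \ge 2.
\end{equation}

Consider the two events
\begin{align*}
&\big\{ \tr Q \ge L/2, \text{ and \eqref{eq: concentration} fails for } (F,X,y) = (Q, g, ze_i) \big\}, \\
&\big\{ \tr R \ge L/2, \text{ and \eqref{eq: concentration} fails for } (F,X,y) = (R, h, 0) \big\}.
\end{align*}
The vector $g$ is independent of $B$, and $h$ is independent of $D$.
Conditioning on $B$ for the first event and on $D$ for the second, we see from Lemma~\ref{lem: concentration}
that each has probability at most $4\exp(-cL/K^4)$.
Therefore, with the probability stated in the theorem, neither event occurs for any $i \le n$.

Fix such a realization of $G$. To verify \eqref{eq: balanced}, suppose that $N \ge L$.
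By \eqref{eq: traces}, both instances of \eqref{eq: concentration} then hold for every $i$.
The second one gives $N/4 \le h^* R h \le 6K^2 N$, so \eqref{eq: schur} implies
$$
\frac{\rho}{6K^2} \le Q_{ii} \le 4\rho, \qquad \text{where } \rho = \frac{\eta^2}{\eta^2 + N}.
$$
In the first one we have $y^* F y = |z|^2 Q_{ii}$, and thus
$$
\frac{N + |z|^2 \rho}{12K^2} \le (g - ze_i)^* Q (g - ze_i) \le 12K^2 (N + |z|^2 \rho).
$$
Using \eqref{eq: schur} again, we arrive at the precise form of \eqref{eq: outline}:
\begin{equation} \label{eq: flat}
\frac{\beta}{12K^2} \le P_{ii} \le 12K^2 \beta \quad \text{for all } i,
\qquad \text{where } \frac{1}{\beta} = 1 + \frac{N + |z|^2 \rho}{\eta^2}.
\end{equation}
The number $\beta$ is the same for all $i$. Summing the lower bound in \eqref{eq: flat} over $i$ gives
$\beta \le 12K^2 N/n$, while $\beta \le \eta^2/N$ by definition.
The upper bound in \eqref{eq: flat} now proves \eqref{eq: balanced} with $W = 144K^4$.
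\end{proof}

\section{Proof of Theorem~\ref{thm: approximate} and Corollary~\ref{cor: alpha}} \label{s: proof}

Only a union bound over shifts and scales remains. Their number enters through its logarithm,
so very crude choices will do.

\begin{proof}[Proof of Theorem~\ref{thm: approximate}]
Let the entries of $G$ be independent and satisfy Assumption~\ref{ass}. Set
$$
L = C_0 K^4 t \log n, \qquad \eta_k = 2^k L/\sqrt{n},
$$
where $C_0 \ge 24^2$ is an absolute constant to be chosen. We prove \eqref{eq: main} with $C = 48\sqrt{C_0}$.
If $L > n/2$, it follows from $\|v\|_\infty \le \|v\|_2$, so assume that $L \le n/2$.

Let $\mathcal{N}$ consist of the complex numbers whose real and imaginary parts are integer multiples of $1/n$
in $[-n^2, n^2]$. Then $|\mathcal{N}| \le 9n^6$. Consider the event that
\begin{enumerate}[(a)]
  \item $|G_{ij}| \le n$ for all $i,j$, and
  \item $G - wI$ is $(L, 144K^4)$-balanced at scale $\eta_k$ for all $w \in \mathcal{N}$ and $0 \le k \le 3n$.
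\end{enumerate}
The sub-gaussian tail bound (Hoeffding's inequality with one term) gives
$\Pr{|G_{ij}| > n} \le 4\exp(-cn^2/K^2) \le 4\exp(-cL/K^4)$.
Together with Theorem~\ref{thm: balancing}, this shows that the event fails with probability at most
$$
(4n^2 + 9n^6 \cdot 4n \cdot 8n) \exp(-cL/K^4) \le n^{17 - cC_0 t} \le n^{-t},
$$
once we choose $C_0 \ge 18/c$.

Assume that (a) and (b) hold, so that $\|G\| \le n^2$. Let $v$ be a unit vector.
The function $z \mapsto \|Gv - zv\|_2$ attains its minimum at $z = v^* G v$, so it is enough to prove
\eqref{eq: main} for $|z| \le n^2$. Pick $w \in \mathcal{N}$ with $|z - w| \le 1/n \le \eta_0$,
and put $A = G - wI$. Then
$$
\|A\| \le 3n^2 \le \eta_{3n} \qquad \text{and} \qquad \|Av\|_2 \le \eta_0 + \|Gv - zv\|_2.
$$
Proposition~\ref{prop: reduction} yields
$$
\|v\|_\infty
\le 24K^2 \sqrt{\frac{L}{n}} \, \Big( 2 + \frac{\|Gv - zv\|_2}{\eta_0} \Big)
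= 48K^2 \sqrt{\frac{L}{n}} + \frac{24K^2}{\sqrt{L}} \, \|Gv - zv\|_2.
$$
Substituting the value of $L$, we obtain \eqref{eq: main}. This also proves Theorem~\ref{thm: main}.
\end{proof}

\subsection{Deduction of Corollary~\ref{cor: alpha}}

Here $C_1, C_2, c_1 > 0$ depend on $\alpha$ and $M$ only.
The $\psi_\alpha$ condition bounds the fourth moments of the entries and gives
$\Pr{|G_{ij}| > r} \le 2\exp(-c_1 r^\alpha)$ for $r > 0$.
By the Cauchy--Schwarz inequality, we can therefore choose $C_1$ so that $T = (C_1 t \log n)^{1/\alpha}$
satisfies $T \ge 1$ and
$$
\E G_{ij}^2 \mathbf{1}_{\{|G_{ij}| > T\}} \le n^{-t-3} \qquad \text{for all } i,j.
$$
Define $G'$ by $G'_{ij} = G_{ij} \mathbf{1}_{\{|G_{ij}| \le T\}}$. Since $T \ge 1$ and $\E G_{ij} = 0$, it follows that
$$
\Pr{G' \ne G} \le n^{-t-1}, \qquad |\E G'_{ij}| \le n^{-4}, \qquad
\operatorname{Var}(G'_{ij}) \ge 1 - n^{-4} - n^{-8} \ge \tfrac14.
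$$
In particular, $\|\E G'\| \le n^{-3}$. The entries of $\widetilde{G} = 2(G' - \E G')$ are independent
and satisfy Assumption~\ref{ass} with $K = 4T$.

Apply Theorem~\ref{thm: approximate} to $\widetilde{G}$, with $t+1$ in place of $t$.
With probability at least $1 - 2n^{-t-1} \ge 1 - n^{-t}$, its conclusion holds and $G' = G$.
On this event, if $Gv = zv$ and $\|v\|_2 = 1$, then
$\|\widetilde{G}v - 2zv\|_2 = 2\|(\E G')v\|_2 \le 2n^{-3}$. Hence
$$
\|v\|_\infty
\le C (4T)^4 \sqrt{\frac{(t+1)\log n}{n}} + \frac{2n^{-3}}{\sqrt{(t+1) \log n}}
\le C_2 \, \frac{(t \log n)^{1/2 + 4/\alpha}}{\sqrt{n}}.
$$
The corollary is proved. \qed

\end{document}
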